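\documentclass[a4paper,11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}

\newcommand{\dist}{\delta}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\eps}{\varepsilon}

\title{Pairwise Spanners without Path Buying}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $G$ be an undirected unweighted graph with $n$ nodes, and let $\cP$ be a set of $p$ pairs of nodes. An $(\alpha,\beta)$ $\cP$-spanner is a subgraph in which each pair of $\cP$ at distance $d$ in $G$ is at distance at most $\alpha d+\beta$. The main theorems of Cygan, Grandoni and Kavitha (2013) give sparse $(1+\eps,4)$ and $(1,4k)$ $\cP$-spanners. Their proofs use path buying, in which new edges are charged to improvements of distances in the spanner under construction. So do the later proofs of the $(1,6)$ bound that supersedes most of the second theorem.

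We prove both theorems without path buying. The basic step is to keep a shortest path only up to its first node that is adjacent to a small set of hubs. The algorithms are deterministic, and the bounds are somewhat better than the original ones: $O(n(p+p/\eps)^{1/4})$ edges for stretch $(1+\eps,4)$, and $O(np^{1/(4-2^{1-k})})$ edges for stretch $(1,4k)$.
\end{abstract}

\section{Introduction}

Let $G=(V,E)$ be an undirected unweighted graph with $n\ge2$ nodes, and write $\dist_H$ for distance in a subgraph $H$. Given a set $\cP\subseteq V\times V$ of $p\ge1$ pairs, we call $H$ an $(\alpha,\beta)$ \emph{$\cP$-spanner} if $\dist_H(s,t)\le\alpha\,\dist_G(s,t)+\beta$ for all $(s,t)\in\cP$. Its \emph{size} is its number of edges. Pairs at distance $0$ or $\infty$ impose no constraint, and we discard them wherever they arise.

Cygan, Grandoni and Kavitha \cite{CGK13} introduced these spanners as a relaxation of the distance preservers of Coppersmith and Elkin \cite{CE06}. Their two main results are polynomial time constructions, for any $\eps>0$ and any integer $k\ge1$, of
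\begin{align}
&\text{a $(1+\eps,4)$ $\cP$-spanner of size } O\bigl(np^{1/4}\sqrt{(\log n)/\eps}\bigr),\label{eq:old1}\\
&\text{a $(1,4k)$ $\cP$-spanner of size } O\bigl(n^{1+1/(2k+1)}((4k+5)p)^{k/(4k+2)}\bigr).\label{eq:old2}
\end{align}
The purpose of this paper is to give a simpler, self-contained proof of both.

\subsection{Our Results and Techniques}

We prove the two results in the following form (see Section \ref{sec:pairwise}).

\begin{theorem}\label{thm:near} {\bf (near-additive pairwise)}
For every $\eps>0$, a $(1+\eps,4)$ $\cP$-spanner of size $O(np^{1/4}(1+1/\eps)^{1/4})$ can be found in deterministic polynomial time.
\end{theorem}

\begin{theorem}\label{thm:pure} {\bf (purely-additive pairwise)}
For every integer $k\ge0$, a $(1,4k)$ $\cP$-spanner of size at most $25\,np^{b_k}$, where $b_k=1/(4-2/2^k)$, can be found in deterministic polynomial time.
\end{theorem}

Theorem \ref{thm:near} implies \eqref{eq:old1}, because $1+1/\eps=O((\log n)^2/\eps^2)$ for $\eps\le2\log n$.\footnote{Logarithms are binary. For $\eps>2\log n$, the classical $(2\lceil\log n\rceil-1,0)$ all-pairs spanner of size $O(n)$ \cite{ADDJS93} already has the required stretch. In that range \eqref{eq:old1} has to be read with an additive $O(n)$ term, since connecting the ends of a path takes $n-1$ edges.}
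Theorem \ref{thm:pure} implies \eqref{eq:old2}: as $n\ge\sqrt p$ and $k+1\le2^k$, the expression in \eqref{eq:old2} is at least
\[
np^{(k+1)/(4k+2)}=np^{1/(4-2/(k+1))}\ge np^{b_k}.
\]

Both proofs use one operation. We choose about $\sigma$ nodes as \emph{hubs}, follow a shortest path until it first passes next to a hub, and step to that hub. The step lengthens the route by at most $2$. The part of the path that we followed has only $n/\sigma$ neighbors on average, and this forces the union of $p$ such parts to have $O(n\sqrt{p/\sigma})$ edges. For Theorem \ref{thm:pure} we do this from both ends of each path and recurse on the pairs of hubs. For Theorem \ref{thm:near} we make the steps to hubs at least $2/\eps$ edges apart.

The algorithms never inspect the spanner built so far. Hence there are no missing edges to count, no costs or values of paths, and no distance improvements to track. Since each path stops where it meets a hub, rather than after a prescribed number of edges, no pair can be missed by the hubs. This also removes the usual split into short and long pairs, and the need either to oversample or to repeat the construction on failed pairs.

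There are two further theorems in \cite{CGK13}, for special sets $\cP$. We do not use them, but for completeness we derive them from the same lemmas in Section \ref{sec:special}.

\begin{theorem}\label{thm:source} {\bf (sourcewise \cite{CGK13})}
For $S\subseteq V$ and an integer $k\ge1$, a $(1,2k)$ $(S\times V)$-spanner of size $O(n^{1+1/(2k+1)}(k|S|)^{k/(2k+1)})$ can be found in deterministic polynomial time.
\end{theorem}

\begin{theorem}\label{thm:subset} {\bf (subsetwise \cite{CGK13})}
For $S\subseteq V$, a $(1,2)$ $(S\times S)$-spanner of size $O(n\sqrt{|S|})$ can be found in deterministic polynomial time.
\end{theorem}

\subsection{Related Work}

Path buying is due to Baswana et al.\ \cite{BKMP10}, and Knudsen \cite{Knu14} recast it as a greedy algorithm with a potential function. In \cite{CGK13} it is combined with a multiplicative spanner to obtain \eqref{eq:old1}, and with repeated rerouting of rejected paths to obtain \eqref{eq:old2}. For all pairs, Woodruff \cite{Woo10} replaced it by sampling, at the price of logarithmic factors.

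Stronger purely-additive results are now known. There are $(1,2)$ $\cP$-spanners of size $O(np^{1/3})$ \cite{KV15,AB16} and $(1,6)$ $\cP$-spanners of size $O(np^{1/4})$ \cite{Kav17}. These give the bound of Theorem \ref{thm:pure}, up to its constant, for $k=1$ and $k\ge2$ respectively, so our contribution there is only the proof. The simplest earlier proofs that we know are those of Bodwin \cite{Bod22} and Ahmed et al.\ \cite{ABHKS21}. For stretch $(1,6)$, both start with a fixed number of edges at every node, and add the first and last $\ell$ missing edges of every path. Bodwin then samples nodes, invokes Theorem \ref{thm:subset} on the sample (this is where path buying enters), and repeats on the pairs that failed. Ahmed et al.\ instead complete the spanner greedily and count distance improvements. In both papers stretch $(1,2)$ has its own analysis. One can also deduce \eqref{eq:old1} from the $(1,6)$ spanner, with an additional construction for pairs at distance below $2/\eps$. We are not aware of an earlier statement of the bound in Theorem \ref{thm:near}.

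Our ingredients have clear precedents. Passing from $\cP$ to pairs of sampled nodes by way of prefixes and suffixes is Kavitha's idea \cite{Kav17}. Chen et al.\ \cite{CCTY26} and Green-Maimon and Parter \cite{GP26} use it to reduce $(1,4)$ spanners to exact preservers. Stopping at the first sampled node of a list is the device by which Thorup and Zwick \cite{TZ05} bound their bunches. Paying for each detour with a long exact segment is standard for near-additive spanners \cite{EP04,TZ06}. Lemma \ref{lem:union} is a static version of the count of squared degrees in Knudsen's $(1,2)$ spanner \cite{Knu14}; see also the branching argument of \cite{CE06}. What we add is that, with this stopping rule, the reduction is cheap enough to iterate, and then path buying is not needed. For later sourcewise bounds see \cite{Par14,KV15,Kav17,CCTY26}.

\section{Hubs}\label{sec:hubs}

Paths are oriented, and adjacency, degrees and shortest paths refer to $G$. A path \emph{leaves} each of its nodes except the last. Its \emph{width} is the number of nodes of $G$ adjacent to at least one node that it leaves.

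\begin{lemma}\label{lem:union}
A union of shortest paths whose widths sum to $W$ has at most $\sqrt{3nW}$ edges.
\end{lemma}

\begin{proof}
Suppose that $m(v)$ of the paths leave $v$, along $e(v)$ distinct edges. Then $e(v)^2\le m(v)\deg(v)$. Any node has at most three neighbors on a shortest path, since they are within distance $2$ of each other. So the degrees of the nodes that a path leaves sum to at most three times its width, and $\sum_v m(v)\deg(v)\le3W$. By the Cauchy--Schwarz inequality, $\sum_v e(v)\le\sqrt{n\sum_v e(v)^2}\le\sqrt{3nW}$.
\end{proof}

Let $R\subseteq V$ be a set of \emph{hubs}. A node is \emph{covered} by $R$ if it has a neighbor in $R$. For each covered node we fix one edge to a hub and call it the \emph{link} of that node. The \emph{stub} of a path is its prefix ending at the first covered node, or the whole path if there is no such node.

\begin{lemma}\label{lem:hubs}
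Given $m$ shortest paths and a real $\sigma>0$, one can find in deterministic polynomial time a set $R$ of fewer than $\sigma$ hubs for which the stubs have total width at most $mn/\sigma$. In particular, the stubs and links together have at most $n+n\sqrt{3m/\sigma}$ edges.
\end{lemma}

\begin{proof}
If $\sigma>n$, take $R=V$. Otherwise let $R$ consist of $r=\lceil\sigma\rceil-1$ independent uniform draws from $V$. For each path, list the neighbors of its first node, then the new neighbors of its second node, and so on. The nodes counted by the width of the stub form an initial segment of this list that contains no hub. So the width is at most the number of nonempty hub-free initial segments, whose expectation is at most
\[
\sum_{j=1}^n\Bigl(1-\frac jn\Bigr)^r\le n\int_0^1(1-z)^r\,dz=\frac n{r+1}\le\frac n\sigma .
\]
Now fix the draws one at a time, each time minimizing the conditional expectation of the total number of such segments. This is easy to compute: when $r'$ draws remain, a segment of length $j$ that is still hub-free contributes $(1-j/n)^{r'}$. The bound on the edges follows from Lemma \ref{lem:union}, as there are at most $n$ links.
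\end{proof}

Paths with a single edge give a useful special case.

\begin{lemma}\label{lem:all}
Given $\sigma>0$, one can find in deterministic polynomial time a set $A$ of fewer than $\sigma$ hubs such that the links and the edges incident to uncovered nodes form a subgraph $G_A$ of size at most $n+n^2/\sigma$.
\end{lemma}

\begin{proof}
Apply Lemma \ref{lem:hubs} to one edge leaving each non-isolated node $v$. If $v$ is uncovered, the stub of its edge has width $\deg(v)$. So the degrees of the uncovered nodes sum to at most $n^2/\sigma$.
\end{proof}

\section{Pairwise Spanners}\label{sec:pairwise}

In this section we prove the two main theorems. For each $(s,t)\in\cP$ we fix a shortest path $\rho_{st}$ from $s$ to $t$.

\subsection{A Near-Additive Pairwise Spanner}

Let $L=1+\lceil2/\eps\rceil$ and $h=(pL)^{1/4}$. The spanner $H$ is the union of three sets of edges:
\begin{enumerate}
\item the stubs and links given by Lemma \ref{lem:hubs} for the paths $\rho_{st}$ and $\sigma=p/h^2$, with hub set $R$;
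\item the subgraph $G_A$ given by Lemma \ref{lem:all} for $\sigma=n/h$, with hub set $A$;
\item for each $x\in A$ and $y\in R$, the first $L$ edges of a shortest path from $x$ to $y$ (the whole path, if it is shorter).
\end{enumerate}

\begin{lemma}\label{lem:near-stretch}
If $(s,t)\in\cP$ and $d=\dist_G(s,t)$, then $\dist_H(s,t)\le(1+\eps)d+4$.
\end{lemma}

\begin{proof}
If $R$ covers no node of $\rho_{st}$, then $\rho_{st}\subseteq H$. Otherwise its stub ends at a node $u$ linked to some $y\in R$. We walk from $t$ to $y$ in rounds, stopping as soon as we reach $y$. In each round we follow a shortest path towards $y$ up to its first node covered by $A$, cross the link to a hub $x\in A$, and follow the edges stored for $(x,y)$. The first two parts of a round lie in $G_A$, so the walk lies in $H$.

The link step of a round increases $\dist_G(\cdot,y)$ by at most one, and every other step decreases it by one. So each round that does not reach $y$ decreases it by at least $L-1\ge2/\eps$. It starts at $\dist_G(t,y)\le\dist_G(t,u)+1\le d+1$ and is at least $1$ until the walk ends. Hence the walk has $q\le1+\eps d/2$ rounds, and its length is at most $\dist_G(t,y)+2q$. Therefore
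\[
\dist_H(s,t)\le\bigl(\dist_G(s,u)+1\bigr)+\bigl(\dist_G(t,u)+1+2q\bigr)\le(1+\eps)d+4.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:near-size}
The size of $H$ is at most $6nh$.
\end{lemma}

\begin{proof}
The three sets have at most $n+\sqrt3\,nh$, $n+nh$ and $(n/h)(p/h^2)L=nh$ edges, respectively, and $h\ge1$.
\end{proof}

As $L=O(1+1/\eps)$, Lemmas \ref{lem:near-stretch} and \ref{lem:near-size} prove Theorem \ref{thm:near}.

\subsection{A Purely-Additive Pairwise Spanner}\label{sec:pure}

We define a subgraph $H_k(\cP)$ recursively. If $k=0$ or $\cP$ is empty, it is the union of the paths $\rho_{st}$. Otherwise apply Lemma \ref{lem:hubs} to the paths $\rho_{st}$ and their reversals, with $\sigma=p^{1-2b_k}$. Let $\cP'$ contain one pair for every two distinct hubs, so that $|\cP'|\le\sigma^2/2$. Then $H_k(\cP)$ consists of the stubs, the links and $H_{k-1}(\cP')$.

\begin{lemma}\label{lem:pure-stretch}
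The subgraph $H=H_k(\cP)$ is a $(1,4k)$ $\cP$-spanner.
\end{lemma}

\begin{proof}
Let $(s,t)\in\cP$. If $k=0$ or $\rho_{st}$ has no covered node, then $\rho_{st}\subseteq H$. Otherwise let $u$ and $v$ be its first and last covered nodes, linked to hubs $x$ and $y$. By induction, $\dist_H(x,y)\le\dist_G(x,y)+4(k-1)\le\dist_G(u,v)+4k-2$. The two stubs join $s$ to $u$ and $t$ to $v$, so
\[
\dist_H(s,t)\le\dist_G(s,u)+1+\dist_H(x,y)+1+\dist_G(v,t)\le\dist_G(s,t)+4k.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:pure-size}
The size of $H_k(\cP)$ is at most $25\,np^{b_k}$.
\end{lemma}

\begin{proof}
We may assume $p\ge1$. Every width is at most $n$, so for $k=0$, where $b_0=1/2$, Lemma \ref{lem:union} gives the bound $n\sqrt{3p}$. For $k\ge1$, the definition of $b_k$ gives $2b_{k-1}(1-2b_k)=b_k$. Thus $\sqrt{p/\sigma}$ and $\sigma^{2b_{k-1}}$ both equal $p^{b_k}$. By Lemma \ref{lem:hubs}, induction and $b_{k-1}\ge1/4$, the size is at most
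\[
n+n\sqrt{6p/\sigma}+25\,n(\sigma^2/2)^{b_{k-1}}\le\bigl(1+\sqrt6+25\cdot2^{-1/4}\bigr)np^{b_k}\le25\,np^{b_k}.\qedhere
\]
\end{proof}

Since $|\cP'|\le\sigma^2/2\le p/2$, the recursion has depth $O(\log n)$ for every $k$. Lemmas \ref{lem:pure-stretch} and \ref{lem:pure-size} therefore prove Theorem \ref{thm:pure}.

\section{Sourcewise and Subsetwise Spanners}\label{sec:special}

The sourcewise spanner comes from stepping to hubs at only one end of each path.

\begin{proof}[Proof of Theorem \ref{thm:source}]
Let $B=n^{1+1/(2k+1)}(k|S|)^{k/(2k+1)}$. If $|S|\le k$, breadth-first trees from $S$ suffice, as $n|S|\le B$. Otherwise put $\gamma=(n^2/(k|S|))^{1/(2k+1)}\ge1$, so that $B=n^2/\gamma^k=n\sqrt{k|S|\gamma}\ge kn$. Start with the subgraph $G_{A_k}$ given by Lemma \ref{lem:all} for $\sigma=\gamma^k$. For $i=k,\ldots,1$, apply Lemma \ref{lem:hubs} with $\sigma=\gamma^{i-1}$ to one shortest path from each node of $A_i$ to each node of $S$. Call the new hub set $A_{i-1}$, and add the stubs and links. As $|A_0|<1$, the last stubs are whole paths.

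To go from $v\in V$ to $s\in S$, follow a shortest path to its first node covered by $A_k$, cross the link, follow that hub's stub towards $s$, cross the link to $A_{k-1}$, and so on, stopping on reaching $s$. There are at most $k$ link steps, and every other step decreases $\dist_G(\cdot,s)$. So the walk has length at most $\dist_G(v,s)+2k$.

The stubs of each level have total width at most $n|S|\gamma$. By Lemma \ref{lem:union}, applied to all levels at once, they have at most $\sqrt3\,B$ edges. The links and $G_{A_k}$ add at most $kn+B\le2B$ edges.
\end{proof}

For the subsetwise spanner we claim no simplification. The following is the path-buying argument of \cite{CGK13}, in the greedy form of \cite{Knu14}.

\begin{proof}[Proof of Theorem \ref{thm:subset}]
Start with $H=G_A$, for $\sigma=n/\sqrt{|S|}$. While some $s,t\in S$ have $\dist_H(s,t)>\dist_G(s,t)+2$, add a shortest path between them. If it has $c$ new edges, then it has at least $c$ covered nodes, which are linked to at least $c/3$ distinct hubs. For each such hub $x$, the sum $\dist_H(s,x)+\dist_H(t,x)$ exceeded $\dist_G(s,t)+2$ before the addition and does not afterwards. So one of the two distances has decreased, and both are now within $2$ of their values in $G$. A pair in $S\times A$ can undergo such a decrease at most three times. Hence at most $9|S||A|\le9n\sqrt{|S|}$ edges are added to the $O(n\sqrt{|S|})$ edges of $G_A$.
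\end{proof}

\section{Conclusions}

The main theorems of \cite{CGK13} follow from cutting shortest paths where they first pass a hub. Path buying still gives something more. If we take $\sigma=\sqrt p$ in Section \ref{sec:pure} and replace the recursive call by Theorem \ref{thm:subset}, we recover Kavitha's $(1,6)$ $\cP$-spanner of size $O(np^{1/4})$ \cite{Kav17}. The recursion alone reaches that size with additive stretch $O(\log\log p)$. We do not know whether the method of Section \ref{sec:pairwise} can reach it with constant additive stretch.

\end{document}
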